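# On linear magnetoresistance for planar random mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar conductor made of polygonal grains with random resistivities and Hall coefficients, in a perpendicular magnetic field $B$. For independent grains on the Poisson–Voronoi, hexagonal or square mosaic, we prove that the effective longitudinal resistivity is asymptotic to $\sigma B$ with $\sigma>0$, provided each value of the Hall coefficient has probability below the site percolation threshold. This covers every continuous law. If some value has probability above the threshold, the longitudinal resistivity stays bounded. The slope is given by a network problem on the vertices of the mosaic. When three grains meet at each vertex, it does not depend on the zero-field resistivities, and we compute it for Cauchy laws and for three equally likely phases. The proof combines a self-dual variational principle with trial functions whose dissipation concentrates at the vertices.

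## 1. Introduction

The resistance of many disordered conductors keeps growing linearly with the magnetic field. This effect has attracted much attention since its observation in the silver chalcogenides [22]. Parish and Littlewood [15, 16] proposed that it is classical and generic: inhomogeneity forces the current sideways, and so feeds the Hall resistivity into the longitudinal one. Mathematically, one has an elliptic equation whose skew part dominates its symmetric part. The prediction is that the dissipation has a finite, nonzero limit as ellipticity is lost.

The evidence for this prediction is of two kinds. The first comes from network simulations [11, 15, 16] and the effective medium approximation [6, 17]. These handle general disorder but give no proof, and the conclusion is delicate: for smooth planar disorder, a scaling argument of Isichenko and Kalda [7] predicts $B^{10/13}$ instead. The second is Dykhne's duality [4, 13], which is exact but is essentially confined to two phases. It gives linear growth for two interchangeable phases in equal proportions [4, 6]. It also reduces other two-phase media to zero-field problems at high contrast, such as the random checkerboard studied by Kozlov [12].

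To our knowledge, linear growth has not been proved for a random medium with a general distribution of Hall coefficients. We prove it here for granular media. We begin with the formulation.

A *mosaic* is a locally finite edge-to-edge tiling of $\mathbb R^2$ by compact convex polygons, called *grains*. Each grain $G$ carries two marks: a resistivity $r_G>0$ and a Hall coefficient $h_G\in\mathbb R$. We regard $r$ and $h$ as piecewise constant functions, and assume that the marked mosaic is stationary and ergodic under translations. The current $j$ satisfies
$$
\operatorname{div}j=0,\qquad \operatorname{curl}(\rho j)=0,\qquad \rho=rI-BhJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{1.1}
$$

If $r$, $1/r$ and $h$ are bounded, (1.1) has a unique stationary square integrable solution with any prescribed mean. The effective resistivity is then defined by
$$
\mathbb E[\rho j]=\rho^*(B)\,\mathbb E[j],
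$$
see [8]. For unbounded marks, we reset them to $(1,0)$ wherever $\max(r,1/r,|h|)>\Lambda$, and let $\rho^*(B)$ be any accumulation point of the resulting tensors as $\Lambda\to\infty$. Such points exist in all cases treated below (Remark 2.1).

**Definition 1.1.** The medium has *linear magnetoresistance* if $\rho^*(B)/B$ converges, as $B\to\infty$, to a matrix with positive definite symmetric part.

By a *standard model* we mean the Poisson–Voronoi mosaic, or a uniformly shifted hexagonal or square tiling, with i.i.d. pairs $(r_G,h_G)$ independent of the mosaic. By rotation invariance, the symmetric part of $\rho^*$ is then a scalar $\rho^*_{xx}$. Let $\mu$ be the law of $h_G$, and let $\mu_{\max}$ be the largest mass of an atom of $\mu$, or zero if there is none. Let $p_c$ be the site percolation threshold. It equals $1/2$ for the first two mosaics and is about $0.593$ for the third.

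Our results go beyond the two-phase theory in the following respects.

1. Every standard model with $\mu_{\max}<p_c$ has linear magnetoresistance (Theorem 3.2). No symmetry, smallness or moment condition is imposed on the marks.
2. The limit of $\rho^*(B)/B$ is identified. This is done for all stationary ergodic mosaics satisfying a non-percolation condition (Theorem 3.1).
3. If three grains meet at each vertex, the limit does not depend on $r$. This agrees with the numerical observation [11] that density disorder, rather than mobility disorder, drives the effect. We also obtain closed formulas for the slope (Theorem 3.3).
4. The threshold is sharp. If $\mu_{\max}>p_c$, then $\rho^*_{xx}$ is bounded. If $\mu_{\max}=p_c$, then $\rho^*_{xx}=o(B)$, except in the self-dual case of two atoms of mass $p_c=1/2$ (Theorem 3.4).

The picture of currents running along interfaces and dissipating at vertices appears in the work of Ruzin, Cooper and Halperin [19] on finite quantum Hall samples. Corner fields with a small power-law exponent are familiar from high-contrast checkerboards [9, 12]. The main difficulty here is that neighbouring Hall coefficients can be arbitrarily close, so the limiting infinite network is degenerate.

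Section 2 contains the percolation estimate and the variational principle. Section 3 constructs the trial functions and proves the theorems. Section 4 discusses what remains open.

## 2. A variational principle for the Hall medium

### 2.1. Preliminaries on random mosaics

Write $\square_L=[-L,L]^2$. Two grains are *adjacent* if they share an edge, and they *touch* if they intersect.

For $0<\delta<1$, a grain is *$\delta$-regular* if its diameter is at most $1/\delta$, its sides have length at least $\delta$, its angles lie in $[\delta,\pi-\delta]$, and $\max(r,1/r,|h|)\le1/\delta$. Each grain is $\delta$-regular for all small $\delta$. A vertex is *regular* if all grains containing it are regular.

Regular polygons form a compact family up to translation. Hence a unit square meets a bounded number of regular grains and vertices. Also, there is $\varrho=\varrho(\delta)>0$ such that each vertex of a regular grain is at distance more than $3\varrho$ from the sides of that grain not containing it. Constants $C$ may depend on $\delta$, but never on $B$.

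We write $G\sim_\delta G'$ if either

- $G$ and $G'$ are adjacent and $|h_G-h_{G'}|<\delta$, or
- $G$ and $G'$ touch and one of them is $\delta$-irregular.

A *$\delta$-cluster* is the union of the grains in a connected component of this relation. By construction, a vertex lying in two different clusters is regular. An edge separating two clusters has regular grains on both sides, and $h$ jumps across it by at least $\delta$.

Let $R(y)$ be the supremum of the diameters of the clusters that meet or surround $y+\square_1$. Our general hypothesis is
$$
\text{for some }\delta>0,\ R(0)\text{ has finite moments of all orders.}\tag{P}
$$

We use the following known facts about the three standard mosaics. Colour the grains black independently with probability $t$.

- **(F1)** If $t<p_c$, the probability that a chain of adjacent black grains joins $\square_L$ to $\partial\square_{2L}$ tends to zero as $L\to\infty$.
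- **(F2)** If $t<1-p_c$, the same holds for chains of touching black grains.
- **(F3)** If $t=1-p_c$, there is almost surely no infinite chain of touching black grains.

For the lattices see [10, 18]; the convergence is uniform in the shift, and $p_c>1/2$ for the square lattice [21]. For the Voronoi mosaic these facts follow from exponential decay below $1/2$, Harris's inequality, and Zvavitch's theorem that there is no percolation at $1/2$; see [1].

**Lemma 2.1.** *In a standard model, let $\approx_\delta$, $\delta\ge0$, be translation invariant symmetric relations between touching grains, determined by the two grains and their marks. Suppose that on each pair $\approx_\delta$ agrees with $\approx_0$ for all small $\delta$. Suppose also that the probability of a $\approx_0$-chain from $\square_L$ to $\partial\square_{2L}$ tends to zero, uniformly in the shift for the lattices. Then the clusters of $\approx_\delta$ satisfy* (P).

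*Proof.* For the lattices we condition on the shift. Let $A(y,L)$ be the event that a $\approx_\delta$-chain joins $y+\square_L$ to $y+\partial\square_{2L}$, and put $\pi_\delta(L)=\sup_y\mathbb P(A(y,L))$. This event is determined by the marked grains meeting $y+\square_{2L}$.

In the Voronoi case, suppose every point of $y+\square_{4L}$ is within $L/2$ of a nucleus. Then these grains are determined by the marked nuclei in $y+\square_{5L}$. The supposition depends only on the same nuclei, and it fails with probability at most $Ce^{-cL^2}$.

Cover $\partial\square_{20L}$ and $\partial\square_{40L}$ by boundedly many translates of $\square_L$ centred on them. The event $A(0,20L)$ implies two events $A(y,L)$ and $A(y',L)$, with one centre on each boundary. Thus, for large $L$,
$$
\pi_\delta(20L)\le C_0\pi_\delta(L)^2+C_0e^{-cL^2},
$$
with constants independent of $\delta$.

Choose $L_0$ large and then $\delta$ small, so that $C_0\pi_\delta(L_0)\le1/4$. This is possible because, with probability tending to one as $\delta\to0$, the two relations agree on all grains meeting a fixed box. Induction gives $C_0\pi_\delta(20^\ell L_0)\le 2^{-1-2^\ell}$.

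Hence the probability that a cluster of diameter at least $L$ meets a given unit square decays faster than any power of $L$. A cluster of diameter in $[L,2L]$ that meets or surrounds $\square_1$ must meet $\square_{2L+1}$. A union bound over unit squares and dyadic $L$ gives (P). ∎

### 2.2. The primal and dual bounds

Set $\varepsilon=1/B\le1$ and $a_\varepsilon=\varepsilon\rho^*(1/\varepsilon)$. This is the effective tensor of $\varepsilon\rho=\varepsilon rI-hJ$.

A *trial function* is a random map $U=(u,v)\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$ whose gradient is stationary and square integrable. Its *mean* is $F=(\mathbf p,\mathbf q)=(\mathbb E\nabla u,\mathbb E\nabla v)$, and we write $\det F=\mathbf q\cdot J\mathbf p$. Its energy is
$$
I_\varepsilon(U)=\mathbb E\Big[\varepsilon r|\nabla u|^2+\frac1{\varepsilon r}|\nabla v-h\nabla u|^2\Big].\tag{2.1}
$$

We recall two standard facts [8]. Transposing the local tensor transposes the effective one. The mean of the scalar product of a stationary curl-free field and a stationary divergence-free field is the product of their means. In particular,
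$$
\mathbb E\det\nabla U=\det F.\tag{2.2}
$$

Let $a=s+k$, with $s$ symmetric positive definite and $k$ skew. Write $|\zeta|_*^2=\zeta\cdot s^{-1}\zeta$ and define
$$
A_a(F)=J\mathbf p\cdot sJ\mathbf p+|\mathbf q-kJ\mathbf p|_*^2.
$$
Expanding the squares gives
$$
A_a(F)=2\det F+|\mathbf q-aJ\mathbf p|_*^2=-2\det F+|\mathbf q+a^TJ\mathbf p|_*^2.\tag{2.3}
$$

The next lemma is the planar form of the variational principle of Cherkaev and Gibiansky [2] and Milton [14]; see also [5].

**Lemma 2.2.** *For bounded marks, every trial function with mean $F$ satisfies $A_{a_\varepsilon}(F)\le I_\varepsilon(U)$.*

*Proof.* Put
$$
X=\nabla v-\varepsilon\rho J\nabla u=\nabla v-h\nabla u-\varepsilon rJ\nabla u.
$$
By (2.2), $I_\varepsilon(U)=2\det F+\mathbb E[|X|^2/(\varepsilon r)]$. Let $j$ be the solution of (1.1) with $\rho^T$ in place of $\rho$ and with mean $\zeta$. Then
$$
\mathbb E[j\cdot X]=\zeta\cdot(\mathbf q-a_\varepsilon J\mathbf p),\qquad \mathbb E[\varepsilon r|j|^2]=\zeta\cdot a_\varepsilon\zeta.
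$$
Take expectations in $|X|^2/(\varepsilon r)\ge2j\cdot X-\varepsilon r|j|^2$, maximize over $\zeta$, and use (2.3). ∎

**Remark 2.1.** The primal bound $A_a(\mathbf p,0)\le C|\mathbf p|^2$ controls $s$ and $k$. The dual bound $A_a(0,\mathbf q)\le C|\mathbf q|^2$ controls $s^{-1}$. Thus upper bounds on $I_\varepsilon$ estimate the resistivity from both sides.

Each trial function below is constant on the $\delta$-irregular grains, for some $\delta$. Its energy is therefore unchanged by truncating the marks at a large level $\Lambda$. The primal bound then gives the existence of accumulation points as $\Lambda\to\infty$, and all our estimates pass to them.

## 3. Linear magnetoresistance for random mosaics

### 3.1. Network states and trial functions

The second term of (2.1) vanishes when $U$ maps each grain $G$ into a line $v=h_Gu+c_G$. An edge is then mapped into the intersection of two lines. The lines around a vertex need not be concurrent, and this is where energy is spent.

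An *interface* is an edge across which $h$ jumps. A *domain* is a maximal union of grains with equal $h$ that is connected by adjacency.

The interfaces at a vertex $x$ cut a small disc into $n$ sectors. Either $n\ge2$, or there are no interfaces; in the latter case we set $n=0$ and all forms below are zero. Number the sectors clockwise, modulo $n$. Let $h_i$ be the Hall coefficient of sector $i$, let $e_i$ be the interface between sectors $i$ and $i+1$, and put
$$
m_i=\int_{\text{sector }i}\frac{d\theta}{r}.
$$

Give $\mathbb R^n$ the scalar product $(c,b)=\sum m_ic_ib_i$, with norm $\|\cdot\|$, and define
$$
u_i(c)=-\frac{c_{i+1}-c_i}{h_{i+1}-h_i},\qquad (T_xc)_i=\frac{u_i(c)-u_{i-1}(c)}{m_i}.
$$
Summation by parts gives
$$
Q_x(c,b):=(T_xc,b)=\sum_i b_i\big(u_i(c)-u_{i-1}(c)\big)=\sum_i(h_{i+1}-h_i)\,u_i(c)\,u_i(b).\tag{3.1}
$$
So $T_x$ is self-adjoint. Its kernel consists of the vectors $c_i=\alpha-\beta h_i$, which describe concurrent lines. Let $Q_x^+$, $Q_x^-$ and $|Q_x|=Q_x^++Q_x^-$ be the quadratic forms of the positive part, the negative part and the absolute value of $T_x$. Note that
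$$
|Q_x|(c)\le\|c\|\,\|T_xc\|.\tag{3.2}
$$

For a stationary family $(f_x)$ indexed by the vertices, write $\langle f_x\rangle=\mathbb E\sum_{x\in[0,1)^2}f_x$.

**Definition 3.1.** A *state* with mean $F=(\mathbf p,\mathbf q)$ consists of numbers $c_G$ on the grains and $u_e$ on the edges, such that $v_e:=h_Gu_e+c_G$ is the same for both grains $G$ bordering $e$. We require the following.

1. The pairs $(u_e-\mathbf p\cdot y_e,\ v_e-\mathbf q\cdot y_e)$ are stationary, where $y_e$ is the midpoint of $e$.
2. For some $\delta>0$, $u_e$ has the same value on all edges that intersect any given $\delta$-irregular grain.
3. $\mathbb E\sum_{G\cap\square_1\ne\emptyset}\operatorname{osc}_G^2<\infty$, where $\operatorname{osc}_G$ is the oscillation of $u_e$ over the sides of $G$.

States form a vector space. In a state, $c$ is constant on domains, so it defines a vector $c\in\mathbb R^n$ at each vertex, with $u_i(c)=u_{e_i}$. The *energy* of the state is $\langle|Q_x|(c)\rangle$, and we set
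$$
\mathcal N(F)=\inf\big\{\langle|Q_x|(c)\rangle:\ \text{states with mean }F\big\}.\tag{3.3}
$$

**Lemma 3.1.** *Under* (P) *there is a state with any given mean $F$, depending linearly on $F$.*

*Proof.* Let $y_K$ be the centroid of the $\delta$-cluster $K$. Put $u_K=\mathbf p\cdot y_K$, $v_K=\mathbf q\cdot y_K$, and $c_G=v_K-h_Gu_K$ for $G\subset K$. On an edge between two grains of $K$, put $u_e=u_K$. On an edge between $G\subset K$ and $G'\subset K'\ne K$, put
$$
u_e=u_K+\frac{v_{K'}-v_K-h_{G'}(u_{K'}-u_K)}{h_G-h_{G'}}.
$$
This makes $v_e$ the same from both sides. Here $|h_G-h_{G'}|\ge\delta$ and $|h_{G'}|\le1/\delta$, so $|u_e-u_K|\le C|F|(\operatorname{diam}K+\operatorname{diam}K')$. Condition 3 follows from (P). Condition 2 holds because all grains touching an irregular grain lie in its cluster. Condition 1 is clear. ∎

**Lemma 3.2.** *Every state with mean $F$ has finite energy and satisfies*
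$$
\langle|Q_x|(c)\rangle=2\det F+2\langle Q_x^-(c)\rangle=-2\det F+2\langle Q_x^+(c)\rangle.\tag{3.4}
$$
*Moreover, there are trial functions $U_\varepsilon$ with mean $F$, constant on irregular grains, such that*
$$
\sup_{\varepsilon\le1}I_\varepsilon(U_\varepsilon)<\infty,\qquad\limsup_{\varepsilon\to0}I_\varepsilon(U_\varepsilon)\le\langle|Q_x|(c)\rangle.\tag{3.5}
$$

*Proof.* Take $\delta$ from condition 2.

*Step 1: a uniform bound at one vertex.* Let $x$ be regular, and let $\omega_x$ be the oscillation of $u_e$ over the edges at $x$. On the circle $|y-x|=\varrho$, let $u^0$ equal $u_e$ on each edge $e$ and be affine in the angle in between. Put $U^0=(u^0,hu^0+c)$, which is continuous. Let $W_x(\varepsilon)$ be the minimum of the integral of the density in (2.1), over $H^1$ maps of the disc with trace $U^0$.

This integral is conformally invariant. We compute it in the coordinates $(t,\theta)$, where $|y-x|=\varrho e^{-t}$ and $\theta$ runs clockwise.

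Let $P=(u_e,v_e)$ for one edge $e$ at $x$, and try $U=P+e^{-\varepsilon t}(U^0-P)$. In sector $i$ we have $v-h_iu=\text{const}+e^{-\varepsilon t}d_i$, where $d_i=c_i-v_e+h_iu_e$ satisfies $|d_i|\le C\omega_x$. Therefore
$$
W_x(\varepsilon)\le C\omega_x^2\int_0^\infty\varepsilon e^{-2\varepsilon t}\,dt\le C\omega_x^2.\tag{3.6}
$$
Since $c-d\in\ker T_x$, (3.2) also gives $|Q_x|(c)\le C\omega_x^2$. At a vertex that is not regular, all $u_e$ agree and $|Q_x|(c)=0$. By condition 3, the state has finite energy.

*Step 2: the sharp bound at one vertex.* We claim that
$$
\limsup_{\varepsilon\to0}W_x(\varepsilon)\le|Q_x|(c).\tag{3.7}
$$
If $n=0$, take any Lipschitz extension $u$ of $u^0$ and $v=hu+c$. This costs $O(\varepsilon)$.

Suppose $n\ge2$. For $b\in\mathbb R^n$, let $\phi[b](\theta)$ equal $u_i(b)$ on $e_i$ and have derivative $(T_xb)_i/r$ in sector $i$. It is continuous and linear in $b$, and $\int r|\phi[b]'|^2d\theta=\|T_xb\|^2$.

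On $0\le t\le1$, interpolate $u$ linearly from $u^0$ to $\phi[c]$ and keep $v=hu+c$. The two profiles agree on the interfaces, so $v$ is continuous. The cost is $O(\varepsilon)$. For $t\ge1$, put
$$
c(t)=e^{-\varepsilon(t-1)|T_x|}c,\qquad u=\phi[c(t)],\qquad v=h_iu+c_i(t)\ \text{ in sector }i.
$$
This map is bounded and continuous. Its energy on $t\ge1$ is
$$
\int_1^\infty\Big(\varepsilon\|T_xc(t)\|^2+\varepsilon^{-1}\|\dot c(t)\|^2+\varepsilon\int r\,\phi[\dot c(t)]^2\,d\theta\Big)dt=|Q_x|(c)+O(\varepsilon^2),
$$
as one sees in an eigenbasis of $T_x$. The error constants here may depend on $x$. This proves (3.7).

*Step 3: gluing.* In the disc at each regular vertex, let $U_\varepsilon$ be the minimizer. On irregular grains, and on the corner sectors of radius $\varrho$ of regular grains at the remaining vertices, let $U_\varepsilon$ be the constant $(u_e,v_e)$ supplied by condition 2.

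On the rest of a regular grain $G$, prescribe $u=u_e$ on each side $e$, together with the values already chosen on the corner arcs. These data have Lipschitz constant at most $C\operatorname{osc}_G$. Extend them by McShane's formula and put $v=h_Gu+c_G$. This part of $G$ costs at most $C\varepsilon\operatorname{osc}_G^2$.

The traces match, so $U_\varepsilon\in H^1_{\rm loc}$. Now (3.5) follows from (3.6), (3.7) and the reverse Fatou lemma. The field $U_\varepsilon(y)-(\mathbf p\cdot y,\mathbf q\cdot y)$ is stationary with square integrable gradient. Truncating it shows that this gradient has mean zero, so $U_\varepsilon$ has mean $F$.

Finally, $\det\nabla U_\varepsilon$ vanishes outside the discs. By Stokes' formula and (3.1), its integral over the disc at $x$ is
$$
\oint u^0\,dv^0=-\tfrac12\sum_ih_i\big(u_i(c)^2-u_{i-1}(c)^2\big)=\tfrac12Q_x(c,c).\tag{3.8}
$$
Hence (2.2) gives $\langle Q_x(c,c)\rangle=2\det F$, which is (3.4). ∎

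### 3.2. Self-duality of the network

Lemmas 2.2, 3.1 and 3.2 already bound the symmetric part of $\rho^*$ above and below by multiples of $B$. To obtain a limit, we show that the network bound is sharp. Define
$$
V^\pm=\{F:\ \mathcal N(F)=\pm2\det F\}.
$$

**Lemma 3.3.** *Under* (P), *the sets $V^+$ and $V^-$ are linear subspaces of $\mathbb R^4$ of dimension at least two.*

*Proof.* We treat $V^+$. For $V^-$, exchange the positive and negative parts throughout.

Let $\mathcal H$ be the Hilbert space of stationary families $\xi=(\xi_x)$, with $\xi_x$ in the strictly negative spectral subspace of $T_x$, and with squared norm $\langle Q^-_x(\xi_x)\rangle<\infty$. Spectral projection at each vertex gives a linear map $\Pi$ from states to $\mathcal H$. Let $\mathcal H_0$ be the orthogonal complement of the image of the states with mean zero.

Send $F$ to the state of Lemma 3.1, apply $\Pi$, and project onto $\mathcal H_0$. By (3.4), $V^+$ is the kernel of this linear map. It therefore suffices to prove that $\dim\mathcal H_0\le2$.

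Fix $\xi\in\mathcal H_0$ and put $\mathcal E_x=Q_x^-(\xi_x)$.

*Step 1: the Euler–Lagrange equation.* Each domain $D$ lies in a cluster, so it is bounded. Let $1_D$ be the indicator of the sectors lying in $D$. We claim that
$$
g_D:=\sum_xQ_x(\xi_x,1_D)=0.\tag{3.9}
$$

Call $D$ *$\ell$-good* if its diameter is at most $\ell$, all grains intersecting it are $1/\ell$-regular, and $h$ jumps by at least $1/\ell$ across each of its boundary edges. Put $c=\operatorname{sign}g_D$ on the $\ell$-good domains and $c=0$ elsewhere. This determines $u_e$ on the interfaces, with $|u_e|\le2\ell$. Put $u_e=0$ on the other edges. We obtain a state with mean zero.

By the mass transport principle,
$$
0=\langle Q_x(\xi_x,c)\rangle=\mathbb E\sum|g_D|,
$$
where the sum is over the $\ell$-good domains with centroid in $[0,1)^2$. The rearrangement is justified because only $1/\ell$-regular vertices contribute, and $|Q_x(\xi_x,1_D)|\le C(\ell)\mathcal E_x^{1/2}$. Every domain is $\ell$-good for large $\ell$, so (3.9) follows.

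*Step 2: a global potential.* Write $u^x_{e_i}=u_i(\xi_x)$. Assign the number $u^x_e-u^{x'}_e$ to each interface $e$ oriented from $x$ to $x'$. By (3.1), the sum of these numbers over the oriented boundary of $D$ is $g_D=0$.

A simple cycle of interfaces is the sum of the boundaries of the domains it encloses. Hence these numbers are the differences of a function on the vertices. Adding that function to the local values, we obtain numbers $u_e$ on the interfaces such that, at each vertex $x$, the difference $u_{e_i}-u_i(\xi_x)$ is independent of $i$. Since $\sum_i(h_{i+1}-h_i)u_i(\xi_x)=0$, (3.1) gives
$$
\sum_i(h_{i+1}-h_i)u_{e_i}^2=-\mathcal E_x.\tag{3.10}
$$

*Step 3: a local estimate.* From now on, $\delta$ is the one in (P). Let $w_e$ be the absolute jump of $h$ across $e$. Let $e,e'$ be interfaces at a regular vertex $x$, and let $b$ be the indicator of the sectors between them.

Then $u_e-u_{e'}=\pm Q_x(\xi_x,b)$, $\|b\|\le C$, and $\|T_xb\|\le C(1/w_e+1/w_{e'})$. The Cauchy–Schwarz inequality and (3.2) give
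$$
|u_e-u_{e'}|^2\le C\Big(\frac1{w_e}+\frac1{w_{e'}}\Big)\mathcal E_x.\tag{3.11}
$$

*Step 4: the mean gradient.* Fill the holes of each $\delta$-cluster, and call the maximal sets so obtained *blocks*. Two filled clusters are nested or have disjoint interiors, so by (P) the blocks tile the plane. A block and its complement are connected, so its boundary is connected. On this boundary all vertices are regular and all edges have $w_e\ge\delta$.

Let $\Gamma(y)$ be the union of the boundaries of the blocks meeting $y+\square_1$. It is connected and lies within distance $2+R(y)$ of $y$. Set
$$
Y(y)=\sum_{x\text{ regular},\ |x-y|\le2+R(y)}\mathcal E_x^{1/2}.
$$
By (3.11), the oscillation of $u_e$ over $\Gamma(y)$ is at most $CY(y)$. The field $Y$ is stationary. Splitting the sum into unit squares and using the Cauchy–Schwarz inequality, we get
$$
\mathbb EY(0)\le C\langle\mathcal E_x\rangle^{1/2}\sum_{z\in\mathbb Z^2}\mathbb P\big(R(0)\ge|z|-4\big)^{1/2}<\infty.
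$$

Let $\bar u(y)=u_e$, where $e$ is the edge of $\Gamma(y)$ with lexicographically first midpoint. If $|y-y'|\le1$, then $\Gamma(y)$ and $\Gamma(y')$ share an edge, so $|\bar u(y)-\bar u(y')|\le C(Y(y)+Y(y'))$. Thus the increments of $\bar u$ are stationary and integrable. They are linear in $\xi$ and do not depend on the constants of integration in Step 2. We can therefore define a linear map $M:\mathcal H_0\to\mathbb R^2$ by
$$
(M\xi)_i=\mathbb E[\bar u(\mathbf e_i)-\bar u(0)],\qquad i=1,2,
$$
where $\mathbf e_1,\mathbf e_2$ are the coordinate vectors. We shall show that $M$ is injective.

Suppose $M\xi=0$. By Birkhoff's theorem, $(\bar u(\ell\mathbf e_i)-\bar u(0))/\ell$ converges almost surely and in $L^1$. The limit is invariant under all translations, because the law of $\bar u(y+\ell\mathbf e_i)-\bar u(\ell\mathbf e_i)$ does not depend on $\ell$. By ergodicity, the limit is zero.

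Let $L$ be an integer and put $Z_L=\mathbb Z^2\cap\partial\square_L$. Subtract a constant from all $u_e$ so that $\bar u$ vanishes at one corner of $\square_L$. Apply the preceding limit, by stationarity, to each of the four sides. Together with the integrability of $Y$, this gives, in probability,
$$
\max_{Z_L}|\bar u|=o(L),\qquad\max_{Z_L}Y=o(L),\qquad\sum_{Z_L}Y=O(L).\tag{3.12}
$$

*Step 5: the energy balance.* Let $S$ be the union of the blocks meeting $\square_L$, and put $h^S=h1_S$. This function is constant on domains. Define
$$
\Phi_x=\sum_i(h^S_{i+1}-h^S_i)u_{e_i}^2.
$$
Each interface contributes with opposite signs at its two endpoints, so $\sum_x\Phi_x=0$. Outside $S$ we have $\Phi_x=0$. In the interior of $S$ we have $\Phi_x=-\mathcal E_x$, by (3.10).

Let $x\in\partial S$, and choose an edge $e\subset\partial S$ at $x$. The vertex is regular, and every edge in $\partial S$ has jump at least $\delta$. Hence $|h^S_{i+1}-h^S_i|\le Cw_{e_i}\le C$ for all $i$. These coefficients sum to zero, so (3.11) yields
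$$
|\Phi_x|\le C\sum_iw_{e_i}\big(|u_{e_i}-u_e|^2+|u_e|\,|u_{e_i}-u_e|\big)\le C\big(\mathcal E_x+|u_e|\,\mathcal E_x^{1/2}\big).
$$

Since $\partial S\subset\bigcup_{y\in Z_L}\Gamma(y)$, we conclude from (3.12) that
$$
\sum_{x\in\square_{L-1}}\mathcal E_x\le C\Big(\max_{Z_L}|\bar u|+\max_{Z_L}Y\Big)\sum_{Z_L}Y=o(L^2)
$$
in probability. The ergodic theorem gives $\langle\mathcal E_x\rangle=0$, so $\xi=0$. Thus $M$ is injective and $\dim\mathcal H_0\le2$. ∎

### 3.3. Linear growth without a percolating phase

**Theorem 3.1.** *Every stationary ergodic marked mosaic satisfying* (P) *has linear magnetoresistance. The limit $a_0=\lim_{B\to\infty}\rho^*(B)/B$ is determined by*
$$
A_{a_0}(F)=\mathcal N(F)\quad\text{for all }F,
$$
*and $V^+=\{(\mathbf p,a_0J\mathbf p):\mathbf p\in\mathbb R^2\}$.*

*Proof.* Apply Lemmas 3.1, 3.2 and 2.2 to a basis of $\mathbb R^4$. This gives $A_{a_\varepsilon}(F)\le C|F|^2$ for all $\varepsilon\le1$. By Remark 2.1, the matrices $a_\varepsilon$ stay in a compact set of matrices with positive definite symmetric part.

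Let $a$ be a limit point as $\varepsilon\to0$. By (3.5) and Lemma 2.2, $A_a\le\mathcal N$. For $F\in V^+$, the first identity in (2.3) then forces $\mathbf q=aJ\mathbf p$. Since $\dim V^+\ge2$, the space $V^+$ is the whole graph of $aJ$. Thus $a$ is uniquely determined, and $a_\varepsilon$ converges.

By (3.3), $\mathcal N$ is a quadratic form, and $\mathcal N-A_a\ge0$. By (2.3), this difference vanishes on $V^+$ and on $V^-$, hence on their sum. On $V^+\cap V^-$ we have $\mathcal N=0$, so $A_a=0$ and $F=0$. Therefore $V^++V^-=\mathbb R^4$ and $\mathcal N=A_a$. ∎

**Theorem 3.2.** *In a standard model with $\mu_{\max}<p_c$, there are $\sigma>0$ and $\eta\in\mathbb R$ such that*
$$
\rho^*(B)=B(\sigma I-\eta J)+o(B)\qquad\text{as }B\to\infty.
$$
*The slope is $\sigma=1/\mathcal N(0,\mathbf e_1)$.*

*Proof.* As $\delta\to0$, the relation $\sim_\delta$ reduces on each pair to "adjacent, with equal $h$". Since $\mu_{\max}<p_c$, we can partition $\mathbb R$ into finitely many Borel sets of $\mu$-measure less than $p_c$. Along a chain with constant $h$, all Hall coefficients lie in one of these sets. So (F1) and Lemma 2.1 give (P), and Theorem 3.1 applies.

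The law of the medium is invariant under a rotation by $\pi/2$ or $\pi/3$. Hence $a_0$ commutes with $J$ and has the stated form. Finally, $A_{a_0}(0,\mathbf e_1)=1/\sigma$. ∎

### 3.4. Exact slopes for trivalent mosaics

Suppose now that three grains meet at each vertex. Then $T_x$ has rank at most one, so $|Q_x|(c)=|Q_x(c,c)|$. By (3.8),
$$
|Q_x|(c)=2\,\operatorname{area}\big(\text{triangle with vertices }(u_e,v_e),\ e\ni x\big).\tag{3.13}
$$
Neither the resistivities nor the angles appear in this formula. The resulting configurations of segments and triangles resemble the T-graphs of Kenyon and Sheffield [20].

**Theorem 3.3.** *For a trivalent mosaic satisfying* (P), *the limit $a_0$ is unchanged when $r$ is replaced by $1$. For the Voronoi or hexagonal standard model with $\mu_{\max}<1/2$, put $z(\mu)=\eta+\mathrm i\sigma$. Then the following hold.*

1. *If $g(t)=(\alpha t+\beta)/(\gamma t+\kappa)$ has real coefficients with $\alpha\kappa-\beta\gamma=1$, and $\mu$ has no atom at its pole, then $z(g_*\mu)=g(z(\mu))$.*
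2. *If $\mu$ is the Cauchy law with centre $\eta_0$ and half-width $\sigma_0$, then $\eta=\eta_0$ and $\sigma=\sigma_0$.*
3. *If $\mu$ is uniform on three distinct values $h_1,h_2,h_3$, then*
$$
\lim_{B\to\infty}\frac{\rho_{xx}^*(B)}B=\frac{\sqrt3\,|(h_1-h_2)(h_2-h_3)(h_3-h_1)|}{(h_1-h_2)^2+(h_2-h_3)^2+(h_3-h_1)^2}.
$$

*Proof.* Replacing $r$ by $1$ creates no new irregular grains, so it preserves (P). A state for $(r,h)$ is a state for $(1,h)$ on the same probability space, and by (3.13) it has the same energy. Hence $V^+$ for the first medium is contained in $V^+$ for the second. By Theorem 3.1, the two limits agree.

For (1), we may therefore compute $z(\mu)$ with $r=1+|g(h)|$. With this choice, every grain that is irregular for $(1,g(h))$ is irregular for $(r,h)$. The linear map
$$
(u,v)\mapsto(\kappa u+\gamma v,\ \beta u+\alpha v)
$$
sends lines of slope $h$ to lines of slope $g(h)$. Applied to the points $(u_e,v_e)$, it sends states for $(r,h)$ to states for $(1,g(h))$. It preserves $\det F$ and the areas in (3.13), so it maps the first space $V^+$ into the second.

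Identify $\mathbb R^2$ with $\mathbb C$ and $J$ with $\mathrm i$. Then $V^+=\{\mathbf q=z\mathbf p\}$, and its image is $\{\mathbf q=g(z)\mathbf p\}$. This proves (1).

The Cauchy law in (2) is invariant under every $g$ fixing $\eta_0+\mathrm i\sigma_0$. These maps have no other common fixed point in the upper half-plane, which proves (2).

For (3), let $g$ be the map of order three that cyclically permutes $h_1,h_2,h_3$. It has exactly one fixed point in the upper half-plane, and by (1) this point is $z(\mu)$. The equation
$$
(h_2-h_3)^2(z-h_1)^2+(h_3-h_1)^2(z-h_2)^2+(h_1-h_2)^2(z-h_3)^2=0
$$
is symmetric in the $h_i$. It is also preserved when $g$ is applied to $z$ and to all the $h_i$, since
$$
g(t)-g(t')=\frac{t-t'}{(\gamma t+\kappa)(\gamma t'+\kappa)}.
$$
Its root in the upper half-plane is thus fixed by $g$, and so equals $z(\mu)$. Solving the quadratic gives the stated imaginary part. ∎

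**Remark 3.1.** At infinite field, the effective medium equation of [6, 17] becomes $\int\frac{t-z}{t-\bar z}\,d\mu(t)=0$. Its solution is the conformal barycentre of Douady and Earle [3], which also has property (1). That approximation therefore gives the exact slope in cases (2) and (3). We do not claim this for other laws.

### 3.5. Failure of linear growth at and above the threshold

**Theorem 3.4.** *Consider a standard model.*

1. *If $\mu_{\max}>p_c$, then $\rho^*_{xx}(B)$ is bounded as $B\to\infty$.*
2. *If $\mu_{\max}=p_c$ and only one atom has this mass, then $\rho^*_{xx}(B)=o(B)$.*

*Proof.* Subtracting a constant from $h$ changes only the skew part of $\rho^*$. We may thus assume that the heaviest atom is at $0$. Call the grains with $h\ne0$ *minority* grains.

(1) Call a grain *bad* if it is a minority grain or is $\delta$-irregular. Relate two grains when they touch and are both bad. Minority grains have probability less than $1-p_c$. By (F2) and Lemma 2.1, the resulting clusters satisfy (P) for some $\delta$.

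At a vertex $x$, put $u(x)=\mathbf p\cdot y_K$ if $x$ lies in a cluster $K$ of bad grains, and $u(x)=\mathbf p\cdot x$ otherwise. Triangulate each grain from the average of its vertices, assign to that point the average of the vertex values, and extend $u$ affinely.

Then $u$ is constant on bad grains, and $U=(u,0)$ is a trial function with mean $(\mathbf p,0)$. Since $h\nabla u=0$, we have $I_\varepsilon(U)\le C\varepsilon|\mathbf p|^2$. Lemma 2.2 gives $\rho^*_{xx}\le C$.

(2) Modify $\sim_\delta$ by omitting from its first alternative the pairs with $h_G=h_{G'}=0$. All other atoms have mass less than $p_c$. As in Theorem 3.2, the modified clusters satisfy (P) for some $\delta$.

Perform the construction of Lemma 3.1 with these clusters and with $\mathbf q=0$. Then $c_G=0$ whenever $h_G=0$. On an edge between two such grains in different clusters, we may therefore put $u_e=\mathbf p\cdot y_e$. This gives a state with mean $(\mathbf p,0)$.

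By (F3), all connected components of the union of the minority grains are bounded. Let $\ell>1/\delta$. Call a component $K$ *small* if its diameter is at most $\ell$ and all grains intersecting it are $1/\ell$-regular. For each grain $G$ in a small component $K$, reset
$$
c_G=-h_G\,\mathbf p\cdot y_K,\qquad u_e=\mathbf p\cdot y_K\ \text{ on the sides of }G.
$$
On these sides $v_e=0$, whichever of the two grains is used to compute it. The changed edges intersect no $1/\ell$-irregular grain, and they satisfy $|u_e-\mathbf p\cdot y_e|\le\ell|\mathbf p|$. So we again have a state with mean $(\mathbf p,0)$.

At each vertex of a small component, the new $c$ lies in $\ker T_x$. At all other vertices $c$ is unchanged, and vertices in no minority grain have $n=0$. Every component is small for large $\ell$, so dominated convergence gives $\mathcal N(\mathbf p,0)=0$. Lemma 3.2, which does not use (P), and Lemma 2.2 now give $\rho^*_{xx}(B)/B\to0$. ∎

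**Remark 3.2.** Theorems 3.2 and 3.4 cover all standard models except those with $p_c=1/2$ and two atoms of mass $1/2$. This is the self-dual case. When $r$ is constant in each phase, linear growth there is the result of [4, 6].

## 4. How far does the linear law extend?

At the threshold, Theorem 3.4 shows that the growth is sublinear, but we have not determined its rate.

Our theorems concern the continuum equation (1.1). They do not cover the lumped four-terminal circuit used in the simulations of [15, 16]. That circuit omits the contact regions between grains, and these are where the dissipation in Lemma 3.2 takes place.

The proof also uses the plane twice. Conformal invariance lets a vertex dissipate a finite power over about $B$ logarithmic scales, and the energy balance in Lemma 3.3 is taken over a one-dimensional contour. Neither argument applies to three-dimensional grains, which require a different analysis.
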